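\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{itemsep=0em}

\title{Group-labeled graphs are\\ well-quasi-ordered by immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every finite group $\Gamma$, abelian or not, every infinite sequence of $\Gamma$-labeled graphs has a term which admits an immersion of an earlier term. Thus every immersion-closed class of $\Gamma$-labeled graphs is described by finitely many forbidden immersions. For the trivial group this is Nash-Williams' immersion conjecture, which was proved by Robertson and Seymour.
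\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group. In a \emph{$\Gamma$-labeled graph}, each edge carries an element of $\Gamma$ in one direction and the inverse element in the other. An \emph{immersion} of one such graph into another sends vertices to distinct vertices, and sends edges to edge-disjoint trails with the same labels. McCarty, McFarland, and Wollan~\cite{MMW} recently described the rough structure of the $\Gamma$-labeled graphs which forbid a fixed immersion, for finite $\Gamma$.

The central theorem about immersions of unlabeled graphs is that they form a well-quasi-order. This was conjectured by Nash-Williams and proved in the last paper of the Graph Minors series~\cite{RS23}. We prove it over every finite group.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite group, and let $G_1,G_2,\ldots$ be $\Gamma$-labeled graphs. Then there exist $i<j$ so that $G_j$ admits an immersion of $G_i$.
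\end{thm}

Theorem~\ref{thm:formal} is a stronger version which allows roots and well-quasi-ordered vertex labels. It also does not need the shifting which is normally allowed in an immersion. So the case $\Gamma=\mathbb Z_2$ shows that graphs are well-quasi-ordered by \emph{odd immersion}, where every edge is sent to a trail of odd length. The theorem fails for $\Gamma=\mathbb Z$, as loops with labels $1,2,3,\ldots$ show.

\begin{corollary}
Let $\Gamma$ be a finite group. Every immersion-closed class of $\Gamma$-labeled graphs is defined by finitely many forbidden immersions. If $\Gamma$ is abelian, then membership in the class can be decided in polynomial time.
\end{corollary}

For the second statement, guess the images of the vertices of a forbidden graph and the shifts at them. Then replace each vertex by a clique and apply Huynh's algorithm for disjoint paths with prescribed labels~\cite{HuynhThesis,Huynh}.

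We are not aware of an earlier proof of Theorem~\ref{thm:main} for any nontrivial group. The program of extending Graph Minors to group-labeled graphs goes back to Geelen and Gerards~\cite{GG}. Geelen, Gerards, and Whittle announced well-quasi-ordering under \emph{minors} for finite \emph{abelian} groups; see~\cite{HuynhThesis}. The structure theorem of~\cite{MMW} has been followed by structural and algorithmic results on full immersions of Eulerian graphs~\cite{BGMMW,EMMPW}. There are also well-quasi-ordering theorems for immersions in classes of Eulerian digraphs~\cite{CKK1,CKK2}.

The structure theorem of~\cite{MMW} places no restriction on graphs of bounded degree, and these are the hardest case here. In fact most of our work concerns subcubic graphs on a surface. The outline follows Robertson and Seymour~\cite{RS17,RS18,RS19,RS23}. We reduce to one tangle, and then either find the first graph of the sequence or pass to a simpler class. We use their excluded minor structure theorem~\cite{RS16}, but none of their well-quasi-ordering theorems. For tangles of edge-cuts and their relation to line graphs, see~\cite{Liu,MW}. From~\cite{GG,MMW} we take the method of enlarging a subgroup step by step using a packing theorem for paths.

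The main new ingredient is Lemma~\ref{lem:surface}, a linkage theorem for labeled graphs on surfaces. For abelian groups one can adjust the label of a path by moving it across a face, as in~\cite{HuynhThesis,Huynh}. In general this changes the label by an unknown conjugate of the label of the face, and these conjugates might all lie in a proper subgroup. We control them by choosing a shifting with as many identity edges as possible, and by grouping detours into disks whose boundary has trivial label.

Section~\ref{sec:prelim} contains the definitions and the formal statement, and Section~\ref{sec:tangle} gives the reduction to one tangle. Sections~\ref{sec:clique} and~\ref{sec:surface} prove linkage theorems for clique minors and for surfaces. Sections~\ref{sec:collar} and~\ref{sec:maps} prove the theorem for subcubic graphs on a surface, and Section~\ref{sec:main} completes the proof.

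\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges, and groups are finite. The \emph{label} of a walk is the product of the labels of its oriented edges. \emph{Shifting} by $\sigma$ at $v$ multiplies the labels of edges leaving $v$ by $\sigma$ on the left, and those of edges entering $v$ by $\sigma^{-1}$ on the right. As in~\cite{MMW}, a graph may be shifted before we look for an immersion in it.

A sequence $x_1,x_2,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$. A \emph{wqo} is a quasi-order with no bad sequence. We freely use Higman's lemma and the standard facts that finite unions and products of wqos are wqos, that every sequence in a wqo has a non-decreasing subsequence, and that a wqo has no infinite descending chain of downsets.

\subsection{Pieces and the main theorem}

A \emph{type system} is a wqo $\Omega$ in which each element has an \emph{arity} in $\{0,1,\ldots,\infty\}$, and comparable elements have equal arity. So only finitely many arities occur. A \emph{piece} over $(\Gamma,\Omega)$ is a loopless $\Gamma$-labeled graph with the following extra data. It may have \emph{pins}, which are labeled edges with only one end, and the pins are numbered. Each vertex has a \emph{type} in $\Omega$. A vertex whose type has finite arity $k$ is incident with exactly $k$ edges, pins included, and these are numbered $1,\ldots,k$ at that vertex.

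For pieces $H$ and $G$ with equally many pins, we write $H\le G$ if there is an \emph{embedding} $\varphi$, that is, a map with the following properties.
\begin{enumerate}
\item It sends vertices injectively to vertices, and the type of $\varphi(v)$ is at least that of~$v$.
\item It sends edges to pairwise edge-disjoint trails with the corresponding ends and the same labels. The trail of the $j$th pin of $H$ ends with the $j$th pin of $G$.
\item If $v$ has finite arity, then the trail of the $j$th edge at $v$ starts with the $j$th edge at $\varphi(v)$.
\end{enumerate}

\begin{thm}\label{thm:formal}
For every finite group $\Gamma$, type system $\Omega$, and integer $q$, the pieces over $(\Gamma,\Omega)$ with $q$ pins are well-quasi-ordered by $\le$.
\end{thm}

To deduce Theorem~\ref{thm:main}, give all vertices one type of arity $\infty$, and subdivide each loop by a vertex of an incomparable type.

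Let $G^+$ be obtained from a piece $G$ by adding a \emph{root} $r$ as the second end of every pin. For $X\subseteq V(G^+)$, let $\delta(X)$ be the set of edges of $G^+$ leaving $X$. The \emph{order} of $X$ is $d(X)=|\delta(X)|$, and $X$ is \emph{connected} if it induces a connected subgraph of $G^+$. For $X\subseteq V(G)$ we regard $G[X]$ as a piece with pins $\delta(X)$. A choice of numbers and labels for these pins is a \emph{framing}.

A family of such sets, of bounded order and possibly from different pieces, is \emph{good} if the pieces $G[X]$ form a wqo. This does not depend on the framings, since there are finitely many changes of framing and each preserves $\le$. We use two observations.
\begin{enumerate}[label=(P\arabic*)]
\item Disjoint unions of boundedly many members of a good family form a good family. Indeed, on a subsequence the parts are joined in the same way, and then embeddings of the parts can be combined.
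\item Suppose that $Y\subseteq X$ are \emph{linked}, meaning that $d(Y)=d(X)\le d(Z)$ whenever $Y\subseteq Z\subseteq X$. Then by Menger's theorem $G[Y]\le G[X]$ for a suitable framing of $Y$.
\end{enumerate}
Each of the next three operations turns a bad sequence into a sequence with a bad subsequence, possibly over a new type system. In each case an embedding between new pieces yields one between the old pieces.
\begin{enumerate}[label=(P\arabic*),start=3]
\item Shift at vertices, and record each shift in the type of its vertex.
\item Cut a bounded number of edges, turning each into two pins.
\item A \emph{center} of $Y$ is a vertex of $Y$ joined to the pins of $G[Y]$ by edge-disjoint paths, called \emph{legs}. Every connected set of order at most three has a center. Given disjoint sets with centers which belong to a good family, \emph{contract} each such $Y$ to a vertex of arity $d(Y)$. The labels of the incident edges absorb the labels of the legs. The new type is the piece $G[Y]$, framed so that the legs have label $1$.
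\end{enumerate}

\subsection{Tangles}

We use the inequalities $d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y)$ and $d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X)$. A \emph{$\theta$-tangle} takes each $X\subseteq V(G^+)$ of order less than $\theta$ and declares one of $X$ and its complement to be \emph{small} and the other \emph{big}, so that no three small sets cover $V(G^+)$. Thus a set of order less than $\theta$ which is covered by two small sets is small. We allow the \emph{principal} tangle at a vertex, whose big sets are those containing that vertex.

A small set is \emph{tight} if no small superset has smaller order. A big set is \emph{snug} if all of its big proper subsets have larger order. Snug sets are connected.

We always choose $\theta$ last, and much larger than the other constants. So ``bounded'' means bounded independently of $\theta$, and every set of bounded order is small or big. The only exceptions are the sets produced in Section~\ref{sec:tangle}. Their orders, and the quantities counted by their pins, are bounded in terms of $\theta$.

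\begin{lemma}\label{lem:uncross}
Let $C$ be snug for $\T$. If $Y$ is $\T$-big and $d(C\cup Y)\ge d(Y)$, then $C\subseteq Y$. If $D$ is snug for $\T'$, and each of $C,D$ is small for the tangle of the other, then $C\cap D=\emptyset$.
\end{lemma}
\begin{proof}
In the first case $d(C\cap Y)\le d(C)$ and $C\cap Y$ is big. In the second case, if the sets met, then $d(C\setminus D)>d(C)$ and $d(D\setminus C)>d(D)$.
\end{proof}

The next lemma is akin to the usual bound on important separators.

\begin{lemma}\label{lem:nbhd}
Let $U$ be a set of at most $k$ vertices of $G^+$. There is a small set $R_k(U)$, of order bounded in terms of $k$, which contains every connected small set of order at most $k$ that meets $U$. Each component of $R_k(U)$ meets $U$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the family of connected small sets of order at most $k$. Put $R_0=\emptyset$ and $U_0=U$. For each vertex of $U_j$ that lies in a member of $\mathcal Z$, add one such member to $R_j$. Let $R_{j+1}$ be a small superset of the result which has minimum order and, subject to that, is maximal. Let $U_{j+1}$ be its set of outside neighbors.

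Suppose that $Z\in\mathcal Z$ meets $U$, and that $Z\not\subseteq R_j$ where $j\ge1$. Then $Z\cap R_{j+1}\not\subseteq R_j$. Submodularity and the choice of $R_j$ and $R_{j+1}$ give $d(Z\cap R_j)<d(Z\cap R_{j+1})\le d(Z)$. Hence $Z\subseteq R_{k+2}$. Keep the components of $R_{k+2}$ which meet $U$.
\end{proof}

\subsection{Packing and rerouting paths}

\begin{thm}[Pap~\cite{Pap}; see {\cite[Theorem 3.1]{MMW}}]\label{thm:pap}
Let $K$ be a subgroup of $\Gamma$ and let $A$ be a set of vertices in a $\Gamma$-labeled graph. Among the paths with both ends in $A$ and label outside $K$, either there are $m$ which are vertex-disjoint, or some set of at most $2m-2$ vertices meets them all.
\end{thm}

The following argument is a version of \cite[Lemma 4.3]{MMW}.

\begin{lemma}\label{lem:reroute}
Let $T_1,\ldots,T_n$ be disjoint connected subgraphs which each meet $A$. Consider either the families of $m$ disjoint paths as in Theorem~\ref{thm:pap}, or the families of $m$ disjoint paths from a fixed $m$-set to $A$. Choose one whose set of edges outside $\bigcup T_i$ is minimal. Then every $T_i$ which it meets contains an end in $A$ of one of its paths.
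\end{lemma}
\begin{proof}
Otherwise follow $T_i$ from a vertex of $A$ until first reaching a path $P$ of the family. Use this route in place of a part of $P$ leading to an end in $A$. In the first setting there are two ways to do so, and their labels multiply to that of $P$, so one of them has label outside $K$. The discarded part has an edge outside $\bigcup T_i$, a contradiction.
\end{proof}

\section{Reducing to one tangle}\label{sec:tangle}

In this section we find, inside any bad sequence, tangles whose tight sets behave like members of a wqo. We begin with a form of the lemma on trees from~\cite{RS4}; see also~\cite{GGW}.

\begin{lemma}\label{lem:descent}
Let $\N$ be a family of sets of bounded order which is not good. Suppose that each $X\in\N$ has some proper subsets in $\N$ designated as its \emph{children}, so that
\begin{enumerate}[label=(\roman*)]
\item a child of $X$ with the same order as $X$ is linked to $X$, and
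\item if $Y$ is a child of $X$, $Z$ is a child of $Y$, and $d(Z)<d(Y)$, then $Z$ is a child of $X$.
\end{enumerate}
Then $\N$ has a bad sequence whose children form a good family.
\end{lemma}
\begin{proof}
We show by induction on $k$ that there is a bad sequence whose children of order less than $k$ are good. Take such a sequence, and suppose that its children of order $k$ are not good. Let $\N'$ consist of the sets reached from its terms by one or more steps to a child of order $k$. By (ii), the children of order less than $k$ of members of $\N'$ are good.

Choose a bad sequence $X_1,X_2,\ldots$ of framed members of $\N'$, successively minimizing $|X_i|$. Suppose that its children of order $k$ are not good. By (i) and (P2) there is a bad sequence of such children with $Y_j\subsetneq X_{i_j}$ and $Y_j\le X_{i_j}$, where $i_1<i_2<\cdots$. Then $X_1,\ldots,X_{i_1-1},Y_1,Y_2,\ldots$ is bad, contrary to minimality.
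\end{proof}

\begin{lemma}\label{lem:width}
Let $\mathcal A$ be a good family, where each $A\in\mathcal A$ is snug for a $\theta$-tangle $\T_A$. Consider the sets $Y\subseteq V(G)$ of order less than $\theta$ that have a partition into members of $\mathcal A$ such that every $\theta$-tangle for which $Y$ is big has a big part. These sets form a good family.
\end{lemma}
\begin{proof}
Obtain $J$ from $G[Y]$ by deleting the pins and identifying each part to a vertex. We claim that the cut function of $J$ has branch-width less than $\theta$. Otherwise, by the duality theorem of~\cite{RS10}, $J$ has a $\theta$-tangle in which all vertices are small.

For $Z\subseteq V(G^+)$ of order less than $\theta$, let $\hat Z$ be the set of parts $A$ for which $Z$ is $\T_A$-big. Since $A$ is snug, moving all of $A$ to the $\T_A$-big side of a cut does not increase its order. Nor does it change which side is big for the tangles of the other parts. So $\hat Z$ has order at most $d(Z)$ in $J$. Call $Z$ small if $\hat Z$ is small. If three sets cover $V(G^+)$ then their images cover $V(J)$, so this defines a $\theta$-tangle. In it $Y$ is big and all parts are small, which is a contradiction.

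Hence $d$, as a function on the set consisting of the parts and the complement of $Y$, has branch-width less than $2\theta$. By \cite[Theorem 2.1]{GGW} it has a branch-decomposition of this width in which, for any two nested displayed sets, the minimum order of a set between them is attained by a displayed set. Let $\N$ consist of the displayed subsets of the sets $Y$. Call $Z\subsetneq X$ a child of $X$ if no displayed set strictly between them has order less than $d(Z)$. Conditions (i) and (ii) hold. Each member of $\N$ is in $\mathcal A$ or is the disjoint union of two children. So $\N$ is good by Lemma~\ref{lem:descent} and (P1).
\end{proof}

Call $X\subseteq V(G)$ \emph{rooted} if both $X$ and $V(G^+)\setminus X$ are connected.

\begin{lemma}\label{lem:one}
Let $\mathcal G$ be a family of connected pieces with $q\ge1$ pins which is not a wqo, and suppose that its rooted sets of order less than $q$ are good. For every $\theta>q$ there are pieces $G_i\in\mathcal G$, $\theta$-tangles $\T_i$ of $G_i^+$, and rooted sets $X_i$ of order less than $\theta$ so that
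\begin{enumerate}[label=(\alph*)]
\item the sequence $G_1[X_1],G_2[X_2],\ldots$ is bad,
\item $\{r\}$ is tight in each $\T_i$,
\item the sets $Y\cap X_i$, where $Y$ is a union of tight sets whose orders sum to less than $\theta/2$, form a good family, and
\item each vertex of degree less than $\theta/2$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\subseteq V(G)$ be snug for some tangle. We select one such tangle as follows. Begin with all tangles for which $X$ is snug. While some subset of $X$ is big for some but not all of the remaining tangles, take such a subset of minimum order and discard the tangles for which it is big. Let $\T_X$ be a survivor.

Given a tangle $\T'$, consider the subsets of $X$ which are $\T'$-big and $\T_X$-small. If there are any, let $C_X(\T')$ be one of minimum order which, subject to that, is minimal. Call it a \emph{child} of $X$. It is snug for $\T'$. If $C$ is a child and $D\subseteq X$ is $\T_X$-small, then $d(C\cup D)\ge d(C)$. So by Lemma~\ref{lem:uncross},
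\begin{equation}\label{eq:child}
\text{if such a $D$ is snug for a tangle for which $C$ is big, then $D\subseteq C$.}
\end{equation}
Hence $C_X(\T')$ is unique, and any two children are nested or disjoint. The same construction with $X=V(G)$, and with the principal tangle at $r$ in place of $\T_X$, gives the \emph{top sets}.

We check the conditions of Lemma~\ref{lem:descent}. A subset of $X$ of order less than $d(X)$ is $\T_X$-small, and this gives (i). For (ii), let $C$ be a child of $X$ and let $D=C_C(\T')$ have smaller order than $C$. Then $C_X(\T')$ exists, has order at most $d(D)$, and lies in $C$ by \eqref{eq:child}. It is therefore $\T_C$-small, so it equals $D$.

Top sets are rooted, since adding a component of the complement decreases the order. We claim that a child $C=C_X(\T')$ of a rooted set $X$ is rooted. Otherwise $G^+-C$ has a component $Z\subseteq X$, and $0<d(C\cup Z)=d(C)-d(Z)<d(C)$. So $Z$ is $\T_X$-big and $d(X)<d(Z)<d(C)$. Then $X$ is snug for $\T'$, as otherwise $d(C)\le d(X)$. Since $Z$ distinguishes $\T'$ from $\T_X$, the tangle $\T'$ was discarded using a set of order at most $d(Z)$. This gives $d(C)\le d(Z)$, a contradiction.

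The maximal top sets partition $V(G)$, as is seen from the principal tangles. By Lemma~\ref{lem:width}, the top sets are not good. Let $\N$ consist of the last members of chains which start at a top set, pass repeatedly to a child, and contain only sets of order at least $q$. The top sets and children of smaller order that arise are rooted, and hence good. So Lemma~\ref{lem:descent} gives a bad sequence $X_i$ in $\N$ all of whose children form a good family. Put $\T_i=\T_{X_i}$.

If (b) fails, then the top set $A$ of $\T_i$ has order less than $q$. Go down the chain leading to $X_i$. Whenever $A$ lies in a member $X$ of the chain it is $\T_X$-small, so by \eqref{eq:child} it lies in every member. Thus $A$ is $\T_i$-small, a contradiction.

For (c), the set $Y$ is small, so $d(X_i\setminus Y)\ge d(X_i)$. It follows that $d(Y\cap X_i)\le 2d(Y)<\theta$. If $Y\cap X_i$ is $\T'$-big, then $C=C_{X_i}(\T')$ exists, and one of the tight sets $Y'$ making up $Y$ is $\T'$-big. Tightness gives $d(C\cup Y')\ge d(Y')$, so $C\subseteq Y'$. The maximal children obtained in this way partition $Y\cap X_i$, and Lemma~\ref{lem:width} applies.

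Finally, the complement of a big vertex is tight. So by (a), (c), and (P1), only finitely many terms violate (d), and we omit them.
\end{proof}

We use Lemma~\ref{lem:one} through the following consequence, which also applies to every subsequence.

\begin{corollary}\label{cor:boxes}
In Lemma~\ref{lem:one}, suppose that $\theta>2p(p+1)$. For each $i$, let $R_i\ni r$ be a small set, and fix a family of disjoint connected tight sets called \emph{boxes}, where all of these sets have order at most $p$. Then there are sets $X_i'\subseteq V(G_i)\setminus R_i$, of order bounded in terms of $\theta$, which are not good and satisfy the following. Each box lies in $X_i'$ or is disjoint from it, the boxes lying in the sets $X_i'$ form a good family, and every component of $G_i^+-X_i'$ meets~$R_i$.
\end{corollary}
\begin{proof}
Let $Q$ be a small superset of $R_i$ of minimum order. It is tight, and each of its components meets $R_i$. Obtain $Y$ by adding the at most $p$ boxes which contain both ends of an edge of $\delta(Q)$. Obtain $X_i'$ from $X_i\setminus Y$ by removing the fewer than $\theta$ boxes which contain both ends of an edge of $\delta(X_i)$. Now use (a), (c), (P1), and the fact that $X_i$ is rooted.
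\end{proof}

\section{Linking through a clique minor}\label{sec:clique}

Let $G$ be a connected piece with $q\ge1$ pins, with a $\theta$-tangle in which $\{r\}$ is small. Form a labeled graph $L$ as follows. Replace each $v\in V(G)$ by a clique $Q_v$ with identity labels, which has one vertex for each edge or pin at $v$, and $10\theta$ \emph{spare} vertices. Each edge of $G$ other than a pin joins its two vertices in $L$ and keeps its label. Disjoint paths in $L$ give edge-disjoint trails in $G$.

For a separation $(A,B)$ of $L$ of order less than $\theta-q$, put $Z_A=\{v:Q_v\subseteq A\}$. Then $d(Z_A)\le|A\cap B|+q$. Calling $A$ the small side when $Z_A$ is small gives a tangle of $L$ in the sense of~\cite{RS10}. It \emph{controls} a $K_t$ minor if, for each separation $(A,B)$ of order less than $t$ with small side $A$, no branch set lies in $A\setminus B$. A set $S\subseteq V(L)$ is \emph{free} if it is not contained in the small side of a separation of order less than $|S|$.

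\begin{lemma}\label{lem:clique}
For all $\Gamma$, $q$, and even $k$, there are $t$ and $p$ so that if the tangle controls a $K_t$ minor in $L$, then at least one of the following holds.
\begin{enumerate}
\item There are a small set $R\ni r$ of order at most $p$, a proper subgroup $K$, and a shifting of $G$ so that all but $p$ of the edges labeled outside $K$ have an end in $R$ or in a small subset of $V(G)$ of order one.
\item For every free set $S$ of size $k$, every pairing of $S$ is realized by disjoint paths of $L$ with arbitrarily prescribed labels.
\end{enumerate}
\end{lemma}
\begin{proof}
We may shift at the vertices of $L$. Make a spanning tree of each branch set have identity labels. By Ramsey's theorem we may assume that each tree is joined to each later tree by an edge with one fixed label. Shift the later half of the trees by this label, and merge the two halves in pairs. We obtain many disjoint \emph{basic trees}, pairwise joined by edges, where all labels are~$1$.

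Let $K$ be a subgroup with a given list of generators. A \emph{$K$-kit} is a connected subgraph, labeled in $K$, which contains at least one basic tree. For each generator it must also contain a path with that label which joins two of its basic trees and is internally disjoint from those two. The basic trees are $\{1\}$-kits. We first show that many disjoint $K$-kits, where $K\ne\Gamma$, yield either outcome~1 or many disjoint kits for a larger subgroup.

In the $i$th kit fix a basic tree $B_i$ and a spanning tree $T_i\supseteq B_i$. Fix an identity edge, called a \emph{link}, between each two of the $B_i$. Choose $a_i\in B_i$ so that each component of $B_i-a_i$ is incident with at most half of the links at $B_i$. (Such central vertices are also used in~\cite{GGRSV}.) Apply Theorem~\ref{thm:pap} to the set $A$ of all $a_i$, where $m$ is large but $m^2$ is much smaller than the number of kits.

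\medskip\noindent\emph{A hitting set gives outcome 1.}
Let $X$ be the hitting set. Add to $L-X$ a vertex $z$ joined to $A\setminus X$ by identity edges. Every cycle starting at $z$ has label in $K$. By adding ears one at a time, as in \cite[Lemma 3.3]{MMW}, we can shift so that all blocks containing $z$ are labeled in $K$. The total shifts at the vertices of $Q_v$ in these blocks lie in one right coset of $K$. Shift $G$ at $v$ by one of them. Then every edge of $G$ which lies in these blocks is labeled in~$K$.

Let $U$ consist of $r$ and the ends in $G$ of the edges which have a vertex in $X$. Any edge of $G$ which avoids $X$ and is not in these blocks has an end in a component $W$ of $L-X'$ that misses $A$, where $X'$ is $X$ with at most one more vertex. Some $B_i$ avoids $X'\cup W$, so $W$ is on the small side. The set $Z$ of vertices $v$ for which $Q_v$ meets $W$ is therefore connected, small, and of bounded order. If $Z$ meets $U$ or has a pin, then it lies in a set $R=R_{k'}(U)$ with $k'$ bounded. Otherwise $d(Z)=1$.

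\medskip\noindent\emph{A packing gives larger kits.}
Call an edge \emph{foreign} if it is neither a link nor in a $T_i$. Choose the $m$ paths with the fewest foreign edges, and subject to that the fewest links. By Lemma~\ref{lem:reroute} they meet only the $2m$ kits containing their ends. Call the other kits \emph{fresh}. The \emph{tail} at an end of a path is the longest subpath from that end with no foreign edge and at most one link. Distinct tails are disjoint, since each path has a foreign edge.

For each end $a_i$ and each fresh kit $j$, a \emph{probe} starts in $B_j$, crosses the link to $B_i$, and moves towards $a_i$ until it first hits one of the paths. Rerouting that path to $a_j$ as in Lemma~\ref{lem:reroute} adds one link and no foreign edge. So by minimality every probe hits a tail. Call a tail \emph{popular} if it is hit by probes from at least $2m$ kits. Discard the fewer than $4m^2$ fresh kits having a probe which hits an unpopular tail.

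Suppose that the tail at $a_i$ is unpopular. The remaining probes into $B_i$ enter at least two components of $T_i-a_i$, so they hit at least two popular tails. Each tail visits at most one tree other than its own. Hence there are at least twice as many popular tails as unpopular ones, and at least $m/3$ paths have two popular tails.

Choose probes to these tails from distinct fresh kits. They are disjoint, because two probes which meet have the same last vertex. We obtain at least $m/3$ disjoint paths between basic trees of fresh kits, which are internally disjoint from all fresh kits and have labels outside $K$. Many have the same label $g$. After shifting at its internal vertices, each of these paths forms a $\langle K,g\rangle$-kit with its two kits.

\medskip\noindent\emph{Many $\Gamma$-kits give outcome 2.}
We may now assume that there are many disjoint $\Gamma$-kits; choose a vertex $a_i$ in each. By Menger's theorem and freeness, $S$ can be linked into any $2k$ of these vertices. Apply Lemma~\ref{lem:reroute} $k$ times, each time to the kits not yet met. We get $k$ linkages from $S$, ending in $k^2$ distinct kits, which avoid all other kits.

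For each pair of $S$, set aside $|\Gamma|+2$ other kits. Every group element is a product of at most $|\Gamma|$ generators. So, using one kit for each factor, we can join fixed vertices in basic trees of the first and last kit by a path of any label. Choose a neighbor of each of these two basic trees, each in a further kit of its own. Let $S'$ consist of $S$ and these $k$ neighbors, and obtain $L'$ by deleting the kits that were set aside. It suffices to realize every pairing of $S'$ in $L'$.

Take $3k$ further kits as the branch sets of a clique minor. By \cite[(5.3) and (5.4)]{RS13}, every pairing of $S'$ is realizable unless $L'$ has a separation $(A',B')$ of order less than $2k$ with $S'\subseteq A'$ and a branch set in $B'\setminus A'$. In that case every kit of $L'$ which meets $A'$ meets $A'\cap B'$. The kits of the $k$ neighbors account for $k$ vertices of $A'\cap B'$, and fewer than $k$ remain. So one of our $k$ linkages has all its ends outside $A'$. It uses $k$ of the remaining vertices, a contradiction.
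\end{proof}

\section{Linking on a surface}\label{sec:surface}

Fix a homomorphism $\sgn:\Gamma\to\{\pm1\}$. A \emph{map} is a connected piece with at least one pin, with all arities at most three, which is \emph{reduced}: if $Z\subseteq V(G)$ is incident with no pin, then $d(Z)\ge d(\{v\})$ for all $v\in Z$. A connected set in a map induces a map.

The numberings at the vertices and the signs of the labels form a signed rotation system. So they give a cellular drawing in a closed surface $\Sigma$, with each pin pointing into a face; see~\cite{MT}. When we shift by an element of sign $-1$ we also reverse the numbering, so that the drawing is unchanged. A face containing a pin is a \emph{hole}. Obtain $\Sigma^\circ$ by deleting an open disk from each hole, so that the pins end on the boundary.

The label of a face is that of its boundary walk, up to conjugation and inversion. Suppose that a normal subgroup $N$ contains the labels of all faces other than holes. Then each curve in $\Sigma^\circ$ between vertices or pins has a label modulo $N$, namely that of any homotopic walk.

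Fix a tangle in which $r$ and all other vertices are small. For a bounded set $S$ of edges, exactly one component of $G-S$ is big, and we denote it by $G\bg S$. Its \emph{regions} are the components of its complement in $\Sigma$. We call $G$ \emph{$p$-filling} if all these regions are open disks whenever $|S|\le p$. Two faces are \emph{$p$-near} if they lie in one region for some $S$ with $|S|\le p$, and \emph{$p$-far} otherwise.

Nearness satisfies the triangle inequality, and adjacent faces are $1$-near. We extend it to vertices and edges by choosing an incident face. The vertices of a connected small subset of $V(G)$ of order at most $p$ are $p$-near each other. Every bridge is $2$-near a hole. Indeed, as $G$ is reduced, there is a pin on the small side of the bridge or at its other end.

\begin{lemma}\label{lem:surface}
For all $\Gamma$, $g$, and $k$ there is $p$ with the following property. Let $G$ be a map of Euler genus at most $g$ with at most $k$ pins, with $N$ and a tangle as above. Suppose that
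\begin{enumerate}[label=(\alph*)]
\item $\{r\}$ is tight, $G$ is $p$-filling, and the holes are pairwise $p$-far;
\item for every shifting and every proper subgroup $K$, there are $p$ pairwise $p$-far edges labeled outside $K$;
\item for every normal subgroup $K\subsetneq N$ of $\Gamma$, there are $p$ pairwise $p$-far faces which are not holes and are labeled outside $K$.
\end{enumerate}
Let disjoint arcs in $\Sigma^\circ$ pair up the pins, and for each arc prescribe an element of $\Gamma$ congruent to its label modulo $N$. Then $G$ has disjoint paths with the same ends and the prescribed labels.
\end{lemma}
\begin{proof}
We use constants $n\ll w\ll w'$, where $n$ is large in terms of $\Gamma$ and $k$. We will construct paths in batches. The sizes of the batches are fixed from last to first, each being much larger than $w'$ and than all later batches together. (The last batch is an exception, and its size is bounded in terms of $n$.) Let $s$ be much larger than all of these, and let $s\ll\ell\ll p$.

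\medskip\noindent\emph{Step 1: choosing a shifting and some edges.}
Shift so that as many edges as possible, not counting pins, have label $1$. Let $G_K$ be the spanning subgraph formed by the edges labeled in a subgroup $K$. Shifting all vertices of a set $Z$ by one element preserves the identity edges inside $Z$. So at least a $1/|\Gamma|$ fraction of the edges leaving $Z$, other than pins, have label $1$. Thus each $G_K$ is connected, and its bounded cuts are bounded cuts of $G$. It inherits the tangle, and $G_K\bg S$ is defined.

Call an edge outside $G_K$ \emph{essential} for $K$ if no small set containing both its ends is left by just one edge of $G_K$. We construct subgroups $\{1\}=K_0<\cdots<K_m=\Gamma$ and sets $E_j$ of pairwise $s$-far edges, essential for $K_j$, each set having the size of one batch. The edges of $E_j$ have a common label $g_j$, we have $K_{j+1}=\langle K_j,g_j\rangle$, and one of the following holds.
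\begin{enumerate}[label=(\Alph*)]
\item Whenever $|S|\le s$, the edges of $E_j$ lie in distinct regions of $G_{K_j}\bg S$.
\item Some arc $\pi_j$ between two faces avoids $G_{K_j}$ and crosses each edge of $E_j$ exactly once.
\end{enumerate}

Write $K=K_j$. First suppose that a region of $G_K$ contains two $\ell$-far faces. Let $\pi_j$ be a dual path between them in this region. It crosses many edges which are $s$-far from each other and from its ends. If one of them, $e$, were not essential, then some cycle of $G_K+e$ through $e$ would lie in a small set $Z$ of order at most $|\Gamma|+k$. This cycle bounds a disk within a region of $G\bg{\delta(Z)}$. As $\pi_j$ crosses the cycle once, it has an end in that region, a contradiction. Keeping edges with a common label gives (B).

Otherwise, take the edges from (b) which are far from the holes. If one of them is not essential, let $Z$ be a maximal small set showing this. No bridge of $G$ is nearby, so an edge outside $G_K$ leaves $Z$, and we use this edge instead. It is essential, since the small sides of two bridges of $G_K$ are nested or disjoint.

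To check (A), let $|S|\le s$ and $J=G_K\bg S$. The set $S'=S\cup\delta(V(J))$ has size bounded in terms of $s$, and each edge of $G_K$ outside $J$ is $|S'|$-near an edge of $S'$. A curve avoiding $J$ can change its region of $G_K$ only by crossing such edges, and the faces in one region of $G_K$ are $\ell$-near each other. So the ends of the curve are near, with a bound in terms of $s$ and $\ell$. As $p$ is much larger, (A) holds, and again we keep edges with a common label.

For each normal subgroup $K\subsetneq N$, use (c) to choose a set $\cF_K$ of $n$ faces labeled outside $K$. Do this so that all chosen faces and all holes are pairwise $s$-far. Each chosen face is bounded by a cycle, since $G$ is $p$-filling and no bridge is nearby. Choose an edge on each such cycle. \emph{Mark} a point in each hole and each chosen face, the midpoint of each edge in each $E_j$, and the ends of each~$\pi_j$.

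\medskip\noindent\emph{Step 2: a wall.}
By the grid theorem for tangles~\cite{RS10,RST}, the subcubic graph $G_{\{1\}}$ has a wall, much larger than $s$, whose tangle is a truncation of ours. A large wall in a fixed surface has a large subwall drawn in a disk bounded by its perimeter \cite[Section 7.2]{MT}. Among many disjoint such disks choose one, $D^+$, with no marked point. It misses every $\pi_j$.

Let $D$ be the closed disk of a large central subwall. It is surrounded in $D^+$ by many more than $s$ disjoint cycles of the wall, called \emph{rings}. Choose many more than $s$ vertical paths leading from the top of $D$ across all rings. Call them \emph{spokes}, and call their ends on $D$ \emph{ports}. We take the central subwall tall enough that any non-crossing pairs of ports can be joined by disjoint identity paths in $D$. An \emph{outer path} joins two ports and is otherwise disjoint from $D$.

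\medskip\noindent\emph{Step 3: two moves.}
Let $J$ be one of the graphs $G_{K_j}$, and let $\cP$ be a family of disjoint outer paths in $J$. Each move finds a batch of new paths in the graph obtained from $J$ by deleting everything in $D$ except the ports. By Lemma~\ref{lem:reroute}, a batch of $b$ paths can be chosen to meet at most $2b$ members of $\cP$, and we discard those members.

\emph{Move 1} links a set of terminals to ports. Either $j<m$ and the terminals are the ends of the edges of $E_j$, or $J=G$ and they are the ends of the pins and of the edges on the chosen faces. In the latter case we first delete those edges from $J$, and discard any member of $\cP$ using one.

Edge-disjoint paths from the terminals are vertex-disjoint, as degrees are at most three. If they do not exist, then Menger's theorem gives a connected set $Z$ without ports which contains more terminals than there are edges leaving it. Some ring and some spoke avoid these edges. So $Z$ lies outside that ring, is small, and is left by the same edges in $J$. Its terminals are therefore near each other, so they all come from pins or all come from one edge. This contradicts the tightness of $\{r\}$, the connectivity of $G_{K_j}$, essentiality, or the absence of nearby bridges.

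\emph{Move 2} finds outer paths which cross a given system of curves $\xi$ an odd number of times. Here $\xi$ avoids $D^+$, and there are two cases. Either $J=G$ and $\xi$ represents a nonzero class of $H_1(\Sigma;\mathbb Z_2)$, or the boundary of $\xi$ consists of two marked points $x,y$ which lie in distinct regions of $J\bg S$ whenever $|S|\le s$.

Apply Theorem~\ref{thm:pap} to the $\mathbb Z_2$-labeling given by crossing $\xi$. Suppose that it gives a hitting set, and let $S$ be the set of incident edges. Let $C$ be a ring avoiding $S$, and let $B$ be the $2$-edge-connected component of $J-S$ containing $C$. Each part of $J\bg S$ separated from $B$ by a bridge is a small set of bounded order, so it lies in a disk by (a). Deleting it only merges the regions it encloses with the region around it. Hence in the first case all regions of $B$ are disks. In the second case $x$ and $y$ lie in distinct regions of $B$, as we see by adding to $S$ the at most two bridges of parts enclosing $x$ or $y$.

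Either way, $B$ has a cycle crossing $\xi$ oddly. Since $B$ is $2$-connected, it has a path with ends on $C$, and otherwise disjoint from $C$, which crosses $\xi$ oddly. This path lies outside $C$. Extending it along $C$ and two spokes avoiding $S$ gives an outer path that misses the hitting set, a contradiction.

\medskip\noindent\emph{Step 4: building a surface from paths.}
For $j=0,\ldots,m-1$ in turn, work in $G_{K_j}$, which contains all paths found so far. In case (A), make Move~2 for each pair of midpoints of $E_j$ and each homology class of $\xi$ with this boundary. Then, in both cases, use Move~1 to extend each edge of $E_j$ to an outer path. Its label lies in $K_jg_j^{\pm1}K_j$.

Finally work in $G$. Make Move~2 for every nonzero class of $H_1(\Sigma;\mathbb Z_2)$, and for every class joining two of the points in holes and chosen faces. Then make Move~1. This gives a path from each pin to a port, which we call its \emph{lead}, and an outer path through an edge of each chosen face. Most of each batch survives.

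The outer paths through chosen faces, and the surviving outer paths through edges of $E_j$ in case (A), are \emph{gadgets}. They come in \emph{families}, one for each $\cF_K$ and one for each such $j$. The gadget of a face has two versions, which go either way around the face between their first and last vertices on it. Their labels differ by a conjugate of the label of the face.

Let $\cP'$ consist of the surviving paths from Move~2. Two points are separated by $D$ and a set of outer paths exactly when every $\xi$ joining them is crossed oddly by one of those paths. So two gadgets of one family remain separated by $D\cup\bigcup\cP'$ after any $2w'$ paths are deleted. Hence any given point can be brought into the same region as at most one gadget of the family by deleting $w'$ paths. We can therefore greedily retain $n$ gadgets of each family, so that the points of the holes and the retained gadgets stay pairwise separated after any $w'$ paths are deleted.

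Let $P$ consist of these points and the ends of the $\pi_j$. Regard the members of $\cP'$, and the paths through $E_j$ in case (B), as disjoint arcs in $\Sigma\setminus(\operatorname{int}D\cup P)$. Discard those which cut off a disk. They cross every $\xi$ with boundary in $P$ evenly, so in particular no path from case (B) is discarded. By Euler's formula the remaining arcs form a number of parallel classes bounded in terms of $g$ and $|P|$.

Discarding at most $w'$ members of $\cP'$, we may assume that each class meeting $\cP'$ has many more than $w$ members. From each such class, and for each $j$ in case (B) from the paths through $E_j$, select $w$ parallel paths with equal labels. Each selection spans a rectangle missing $P$, and we choose the selections so that the rectangles are disjoint.

Let $F$ be the union of $D$ and the rectangles. Its cycles span $H_1(\Sigma;\mathbb Z_2)$, so each component of $\Sigma\setminus F$ is a disk. Each hole with its leads, and each retained gadget, lies in a component of its own.

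Draw a line across each rectangle, and label a curve in $F$ by multiplying the labels of the rectangles whose lines it crosses, inverted according to direction. These labels are homotopy invariant and form a subgroup $\Lambda$. Suppose that disjoint arcs in $F$ join ports of leads and gadgets, and traverse each rectangle at most $w-2$ times in total. Then we can replace them by disjoint paths of $G$ with the same labels, using the wall in $D$ and the inner paths of the rectangles. These paths avoid both versions of every gadget, except at ports.

It now suffices to solve the problem using leads, gadgets, and disjoint arcs in $F$, with no limit on the number of traversals. Indeed, up to homeomorphism there are finitely many possibilities for $F$ with its leads, gadgets, labels, and demands, and they do not depend on $w$. So one value of $w$ serves for all solvable instances.

\medskip\noindent\emph{Step 5: movable detours.}
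Choose at most $|\Gamma|$ loops in $F$, disjoint except for a base point in $D$, whose labels generate $\Lambda$. They divide $\Sigma$ into at most $|\Gamma|+1$ parts, so each family has many gadgets in one part. Choose many disjoint disks which avoid the loops, so that each contains the components of $\Sigma\setminus F$ of $|\Gamma|$ gadgets of one family and meets no other component.

View the components in such a disk as lying in a row, and consider the labels of the based loops around the initial segments of the row, including the empty one. Two of these labels are equal. So some non-empty set of consecutive components is enclosed by a simple closed curve of label $1$. Call the disk it bounds a \emph{block}. Let $F'$ be the union of $F$ and the blocks. The labels of curves avoiding the blocks extend to homotopy invariant labels on $F'$, and the loops still generate $\Lambda$.

In each block fix a \emph{detour}. This is an arc between two nearby points of its boundary, made of one gadget and two arcs in $F$. The gadget of a face gives two detours. From each family keep $k|\Gamma|$ blocks whose detours have the same labels. Let $\Lambda'$ be generated by the $\Lambda$-conjugates of the labels of the detours.

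The group $\langle\Lambda,\Lambda'\rangle$ contains an element of $K_jg_j^{\pm1}K_j$ for every $j$, so by induction it is $\Gamma$. Hence $\Lambda'$ is normal in $\Gamma$. Moreover $N\subseteq\Lambda'$, since otherwise the two detours of a block from $\cF_{N\cap\Lambda'}$ would differ by an element outside $\Lambda'$.

\medskip\noindent\emph{Step 6: correcting the labels.}
Around each hole, $\Sigma^\circ\setminus F$ is an annulus crossed by disjoint leads. The other components, and the blocks, are disks. So we can isotope the given arcs to start and end along leads, and otherwise to lie in $F$ and avoid the blocks. Their labels are correct modulo $N$. Thus the label of each arc becomes correct if, just after its first lead, we insert at most $|\Gamma|$ factors $\lambda z\lambda^{-1}$, where $\lambda\in\Lambda$ and $z$ is the label of a detour.

For each factor, place a tiny disk beside the arc at that position, and choose an unused block with a detour of label $z$. Choose a curve of label $\lambda$ in $F'$ from the tiny disk to the block. There is an isotopy of $F'$, fixed on its boundary, which carries each tiny disk onto its block along a route homotopic to the chosen curve. It keeps the arcs disjoint and preserves their labels. Push the arcs off the unused blocks.

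Each arc now passes beside its blocks, and we send it through their detours. We can arrange the direction in which a detour is traversed by placing the tiny disk on the appropriate side of the arc. This inserts exactly the required factors.
\end{proof}

\section{Finding collars}\label{sec:collar}

In this section we replace the part of a graph near a face or a vortex by a single path with well-quasi-ordered types. This plays the role of taming a vortex in~\cite{RS17}.

A \emph{stretch} in a map is a path of vertices of degree three which begins and ends with a pin, has identity labels, and enters each vertex by edge~$1$ and leaves by edge~$2$. So a stretch runs along the boundary of a hole, with the third edges on its other side.

Let $G$ be a piece with a tangle. A \emph{layout of depth $p$} consists of a partition of $V(G)$ into small sets called \emph{cells}, and a subcubic graph $M$ on the cells, drawn in a closed surface of Euler genus at most $p$ with at most $p$ \emph{marked} faces. We require the following.
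\begin{enumerate}
\item Each cell is \emph{tame} or \emph{wild}. Tame cells are connected. Wild cells may be empty, and each is incident with a marked face.
\item At most $p$ edges of $G$, including all pins, are \emph{exceptional}. Every other edge between distinct cells is assigned a path of $M$ between these cells whose internal cells are wild.
\item Each edge of $M$ is used by at most $p$ of these paths, and by exactly one if both its ends are tame.
\end{enumerate}
The graph $M$ inherits the tangle, so $M\bg S$, filling, and nearness are defined for $M$. A map with marked faces is a layout of itself, whose cells are its vertices and are tame.

\begin{lemma}\label{lem:collar}
Let $p\ge5$ and let $\theta$ be large in terms of $p$. Let $G_i$, $X_i$, and $\T_i$ be as in Lemma~\ref{lem:one}, and suppose that each $G_i$ has a layout of depth $p$. Then there is a bad sequence of maps over $\Gamma\times\{\pm1\}$, with $\sgn$ the second coordinate, which have Euler genus at most $p$ and a fixed number of pins.

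Suppose that the $G_i$ are maps and are their own layouts, with all holes marked. Then there is such a sequence over $\Gamma$ itself, with a fixed number of disjoint stretches, in which each term $G'$ arises from some $G_i$ as follows.
\begin{enumerate}[label=(\alph*)]
\item Apart from its pins, $G'$ is obtained from a drawn subgraph of $G_i$ by suppressing vertices of degree two and shifting on the stretches. Vertices off the stretches keep their types.
\item Each face of $G'$ which is not a hole is a face of $G_i$.
\item These faces, and the vertices and edges of the subgraph, are $(p-1)$-far from the marked faces of $G_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Steps 1--4 we work in one $G=G_i$. Put $c=10p$.

\medskip\noindent\emph{Step 1: cleaning.}
To \emph{clean} along a bounded set $S$, replace $M$ by $M\bg S$ in the surface determined by its rotation system, and also mark the new faces. The lost cells are added to a small set $R_0$, which is initially $\{r\}$. Edges of $G$ whose paths use $S$ become exceptional. First clean along $\emptyset$.

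Let $m$ be the current number of marked faces. If $M$ is not $(m+100)p$-filling, clean so as to decrease the genus. Otherwise, if two marked faces are $(m+100)p$-near, clean along the edges of a witnessing set that lie in their common region; this decreases $m$. The process stops after boundedly many rounds.

Finally, for each marked face choose at most $p$ edges $S$ so that the region of $M\bg S$ containing it is maximal, and clean away the contents of that region. Now $M$ is $100p$-filling and its marked faces are pairwise $100p$-far. By maximality,
\begin{equation}\label{eq:touch}
\text{each marked face is incident with $M\bg S$ whenever $|S|\le p$.}
\end{equation}

\medskip\noindent\emph{Step 2: disks around the marked faces.}
For a marked face $f$, take a breadth-first tree of the ball of radius $c+1$ around $f$ in the dual of $M$. Each other dual edge between faces in the ball closes a cycle of length at most $2c+3$. By filling, this cycle bounds a disk whose cells form a small set and whose faces are $(2c+3)$-near $f$. The cycles do not cross and no two of the disks cover the surface. So the disks are nested or internally disjoint.

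Thus the union $\Delta_f$ of the tree and the maximal disks is contractible. The sets $\Delta_f$ are pairwise disjoint, since the marked faces are far apart. The cells outside all $\Delta_f$ form a connected set $O$ of $M$.

We claim that every set $B\subseteq V(G)$ of bounded order within the cells of $\Delta_f$ is small. List the maximal disks in order around the tree. The edges of $M$ between an initial segment of the list and the other disks are dual to edges of one path in the tree. So the intersection of $B$ with each initial segment has bounded order, and it is small by induction along the list. This proves the claim.

In particular $O$ is not a single cell, so each of its cells is incident with a face outside the ball. Thus the faces incident with $O$ have dual distance at least $c+1$ from $f$.

\medskip\noindent\emph{Step 3: parallel paths.}
Cut $\Delta_f$ open along a shortest dual path from $f$ to a face incident with $O$. Attach the left halves of the crossed edges to a new vertex $s$, and the right halves to a new vertex $t$. This gives a plane \emph{strip} from $s$ to $t$, with $f$ as its bottom face and $O$ above its top. Edges of $G$ whose paths are crossed become exceptional.

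Let $W$ be the graph on the cells of the strip formed by the non-exceptional edges of $G$, with tame cells contracted and wild cells left intact. Add $s$ and $t$ to $W$, together with the halves of the crossed edges between tame cells. Both faces at an edge incident with a wild cell are within dual distance one of the bottom. So by planar duality $W$ has $c$ edge-disjoint $s$--$t$ paths.

As long as some cell adjacent to $O$ along an uncrossed edge can be deleted from the strip while keeping $c$ such paths in $W$, move it to $O$. Throughout, a shortest dual path from top to bottom of length $\lambda$ gives an $s$--$t$ cut of $W$ with at most $\lambda-1+p$ edges. Hence
\begin{equation}\label{eq:deep}
\text{the top face has dual distance more than $9p$ from the bottom.}
\end{equation}
So only tame cells are moved.

At the end, each cell adjacent to $O$ has exactly two edges in $W$, and each of them lies in an $s$--$t$ cut of size $c$. These cells lie on the uppermost $s$--$t$ path $C$ of the strip. Call them $v_1,\ldots,v_n$ in order. If $n=0$, then the strip has bounded order and we add it to $R_0$.

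We claim that $W-E(C)$ has $c-1$ edge-disjoint $s$--$t$ paths. Otherwise, take an $s$--$t$ cut of $W$ with at most $c-2$ edges off $C$, and with as few edges on $C$ as possible. It has at least three edges on $C$. Each inner face at distance at least two from the bottom has an even number of cut edges on its boundary. So there are edge-disjoint dual trails of cut edges which start at the cut edges of $C$, and end at the top or within distance one of the bottom.

A trail which returns to the top encloses a set of tame cells. Switching the sides of these cells contradicts the choice of the cut. So by \eqref{eq:deep} there are three trails with at least $9p-1$ edges off $C$ each. This exceeds $c-2$ in total, and the claim follows.

Let $P_1=C,P_2,\ldots,P_c$ be the resulting paths. Each $s$--$t$ cut of size $c$ has exactly one edge on each. Let $A_j$ be the minimal side of such a cut which contains $s$ and $v_j$. Then $v_{j+1}\notin A_j$, and $A_1\subseteq\cdots\subseteq A_n$ by submodularity. For $2\le j\le n$ put $B_j=A_j\setminus A_{j-1}$, viewed as a subset of $V(G)$.

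Each $P_a$ visits these sets in increasing order. The non-exceptional edges leaving $B_j$ are one edge to $O$, and two edges of each $P_a$ that visits it. The set $B_j$ is small by Step~2. It is also connected, since a component not containing $v_j$ could be removed from $A_j$ without changing the size of the cut.

\medskip\noindent\emph{Step 4: tight boxes.}
Let $U$ consist of $r$, the ends of the exceptional edges, and one vertex in $O$. Let $R$ be the union of $R_0$, the parts of each strip inside $A_1$ or outside $A_n$, and $R_k(U)$ for a sufficiently large bounded $k$. Then $R$ is small and has bounded order.

Each $B_j\not\subseteq R$ is tight. Indeed, a connected small superset of no larger order misses $U$. But the edges leaving $B_j$ extend to edge-disjoint paths to $U$, along the $P_a$ and through $O$.

Next, while a cell of $O$ not contained in $R$ lies in a connected small union of cells of $O$ of smaller order, merge that union into one cell. This never happens if $G$ is a map, because $G$ is reduced. Let $M'$ be the drawn subcubic graph on the cells of $O$ and the $v_j$, whose edges are the uncrossed edges at $O$ and the segments of the paths $C$. Choosing a center in each of its cells gives edge-disjoint paths of $G$ which represent the edges of $M'$.

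Now each cell $Y\not\subseteq R$ of $O$ is tight. For suppose that $Z\supseteq Y$ is connected and small with $d(Z)<d(Y)\le3$. Then $Z$ misses $U$. It also misses the center of each $v_j$, which has three edge-disjoint paths to $U$. Take the union of the cells of $O$ with centers in $Z$, and then its component containing $Y$. This set is small and has bounded order, so it misses $U$. The representing paths show that its order is at most $d(Z)$, so it would have been merged.

\medskip\noindent\emph{Step 5: the new maps.}
Apply Corollary~\ref{cor:boxes}, where the boxes are the sets $B_j$ and the cells of $O$ which are not contained in $R$. Each resulting set $X'$ is a union of boxes. Let $M'[X']$ be the corresponding piece of $M'$, with $v_j$ standing for $B_j$.

Label each edge by the label of its representing path, together with its sign in the drawing if $G$ is not a map. Give the cells of $O$ types as in (P5), except that in a map they keep their types. Shift at the $v_j$ so that the segments of $C$ have label $1$. Each maximal run of the $v_j$ in $X'$, read in the appropriate direction, is then a stretch.

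The type of $v_j$ is the piece $G[B_j]$ together with a finite amount of further data. The three pins corresponding to edges of $M'$ are framed as in (P5), and the shift is recorded. For each other pin we record its path $P_a$ and its direction. We label these pins successively along $P_a$, so that each passage through a box has label $1$, and so that the two pins of an edge combine to give its label.

We also record which stretch contains $v_j$. Finally, we give private types to the first vertex of each stretch, and to each box with an edge of $P_2,\ldots,P_c$ that leaves its stretch. The number of these is bounded in terms of $\theta$. As the boxes are good, the types form a type system.

Each component of $M'[X']$ is a map. To see that it is reduced, let $Z$ be connected and incident with no pin. If $Z$ contains some $v_j$, then three edge-disjoint paths of $M'$ lead from $v_j$ out of $X'$, so at least three edges leave $Z$. Otherwise $Z$ is a union of tight cells, and the only concern is that it is big and has order at most two. But then the component of $G^+-Z$ containing $r$ lies in $R$, so $Z$ has a pin.

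Pass to a subsequence on which the sets $X'$ form a bad sequence and the following data are constant: the number of components, their genera and numbers of pins, their stretches, and the pattern of the edges leaving the stretches. We claim that one of the sequences of components is not good. Otherwise there are $i<i'$ so that each component for $G_i$ embeds in the corresponding component for $G_{i'}$.

Such an embedding preserves the order of the vertices on each stretch. Indeed, its image is a subdivision with the same signed rotation system. As the genera are equal, the regions of the image are disks. The corners between edges $1$ and $2$ at the images of the vertices of a stretch lie on one such disk. They also lie on one face of the larger map inside that disk. So the two cyclic orders of these corners agree, and the first vertices correspond.

Now expand the boxes as in (P5). An edge of $P_a$, with $a\ge2$, between two boxes of one stretch is sent to the segment of $P_a$ between their images. This segment visits no other image, because order and types are preserved. The label is correct by our framing. Edges of $P_a$ which leave a stretch correspond to each other through the private types. So $G_i[X_i']\le G_{i'}[X'_{i'}]$, a contradiction. This gives the bad sequence of maps.

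\medskip\noindent\emph{Step 6: the case of maps.}
Statement (a) holds by construction. We show that each face incident with $O$ is $p$-far from the marked faces of $G$. Otherwise, following a curve until it first enters a marked face of the cleaned graph $M$, we find that it shares a region of some $M\bg S$, where $|S|\le p$, with a marked face $f$ of $M$.

The set $O$ is connected, and it meets $M\bg S$ by Step~2. So some face in this region is incident with both $O$ and $M\bg S$. By \eqref{eq:touch}, walking around the boundary of the region gives a dual path from this face to $f$ which crosses only edges of $S$. This contradicts \eqref{eq:deep}, since cutting along a shortest dual path does not change distances from $f$.

In particular no bridge of $G$ is incident with a face at $O$. So no part of the strip lies above $C$ between consecutive $v_j$. Hence each face of $G'$ without a pin is a face of $G$ incident with $O$, and every edge used by $G'$ is incident with a face at $O$. This proves (b) and (c).
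\end{proof}

\section{Well-quasi-ordering maps}\label{sec:maps}

\begin{thm}\label{thm:maps}
Over any finite group and type system, the maps of a given Euler genus with a given number of pins are well-quasi-ordered by $\le$.
\end{thm}
\begin{proof}
A \emph{class} is specified by $\Gamma$, $\sgn$, integers $g,h,q$, a normal subgroup $N\subseteq\ker\sgn$, and subsets $\Omega_0,\ldots,\Omega_m$ of a type system. Its members are the maps with Euler genus $g$, with $h$ holes, and with $q$ pins, in which all other faces have labels in $N$. They also have $m$ specified disjoint stretches, where the $j$th has types in $\Omega_j$, and all other vertices have types in $\Omega_0$. We compare classes lexicographically by
\[
\big(|\Gamma|,\ g,\ |N|,\ \Omega_0,\ h,\ \{\Omega_1,\ldots,\Omega_m\},\ q\big).
\]
Here $\Omega_0$ decreases by passing to a proper downset, and the multiset decreases by replacing members with finitely many (possibly no) proper downsets. There is no infinite descending chain. So if the theorem fails, there is a minimal class which contains a bad sequence.

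Pass to a subsequence in which any two of the surfaces $\Sigma^\circ$ are related by a homeomorphism preserving the following: the pins, the local orientations at the pins, the boundary arcs alongside the stretches, and the labels modulo $N$ of curves between pins. This is possible since there are finitely many surfaces and their fundamental groups are finitely generated. Let $H$ be the first term, and let $\mathcal G$ consist of the others.

We need an observation about a connected set $X$ in a member $G$ of the class. The faces of $G[X]$ other than holes are faces of $G$, and the stretches of $G$ break into at most $d(X)$ stretches of $G[X]$.
\begin{quote}
$(*)$ Suppose that each component of $G^+-X$ contains $r$ or meets one fixed stretch $\sigma$. Then $G[X]$ has smaller genus, or it has fewer holes, or it has $h$ holes and each stretch other than $\sigma$ yields at most one stretch of $G[X]$.
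\end{quote}
Indeed, suppose that the genus is the same, so that the faces of $G[X]$ are disks in $\Sigma$. Each hole of $G[X]$ contains a hole of $G$. If there are $h$ of them, then each contains exactly one. Suppose that another stretch has a vertex $z\notin X$ between two vertices $x,y\in X$. An arc from $x$ to $y$ alongside the stretch splits a hole of $G[X]$ in two. The component of $G-X$ containing $z$ lies in a part which touches the holes of $G$ only along this stretch. So it has no pin and misses $\sigma$, a contradiction.

Taking no stretch $\sigma$, we see that the rooted sets of order less than $q$ lie in finitely many smaller classes. So they are good. Let $k=q+3|V(H)|$, let $p$ be much larger than the constant of Lemma~\ref{lem:surface}, and let $\theta$ be much larger still. Apply Lemma~\ref{lem:one} to $\mathcal G$. We show that each of the following cases occurs for only finitely many~$i$.

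\medskip\noindent\emph{Case 1: $G_i$ is not $p$-filling, or two holes are $p$-near.}
Let $S$ witness this. If $G_i$ is $p$-filling, take $S$ within the region containing the two holes. Apply Corollary~\ref{cor:boxes} with no boxes, where $R_i$ consists of the ends of the edges of $S$ and all vertices outside $G_i\bg S$. By (P1), the components $X$ of the sets $X_i'$ are not good. If $G_i[X]$ does not have smaller genus, then each of its holes contains a hole of $G_i$, and one contains two. So these components lie in finitely many smaller classes, a contradiction.

\medskip\noindent\emph{Case 2: there are $p$ faces so that every object of one of the following kinds is $p$-near one of them.}
\begin{enumerate}[label=(\roman*)]
\item The edges labeled outside a proper subgroup $K$, for some shifting.
\item The faces, other than holes, labeled outside a normal subgroup $K\subsetneq N$.
\item The vertices off the stretches with type at least $\omega$, where $\omega$ is the type of a vertex of $H$ off the stretches.
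\end{enumerate}
We may assume that the kind, and $K$ or $\omega$, do not depend on $i$. Mark these faces and the holes, and apply Lemma~\ref{lem:collar} with depth $2p$. In (i) the new maps can be shifted into $K$ using (P3). In (ii) we can replace $N$ by $K$. In (iii) we can remove the types at least $\omega$ from $\Omega_0$. No earlier parameter increases, so we have a bad sequence in a smaller class, a contradiction.

\medskip\noindent\emph{Case 3: the following procedure fails for some stretch $\sigma$ of $G_i$.}
Let $\omega_1,\ldots,\omega_a$ be the types along the corresponding stretch of $H$. Having chosen $u_1,\ldots,u_{j-1}$, let $u_j$ be the first later vertex of $\sigma$ which has type at least $\omega_j$ and is not in $R_{2k}(\{r,u_1,\ldots,u_{j-1}\})$.

If this fails, let $R_i$ be the union of the sets $R_{2k}(\cdot)$ that were used. It contains the chosen vertices. So each subpath of $\sigma-R_i$ has, for some $j$, no type at least $\omega_j$. Apply Corollary~\ref{cor:boxes} with no boxes. The components of the sets $X_i'$ satisfy the hypothesis of $(*)$, so they lie in finitely many smaller classes. This is a contradiction.

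\medskip
Now let $G=G_i$ be in none of the cases. We show that $H\le G$. The procedure of Case~3 chooses images for the vertices on the stretches of $H$. Since Case~2 fails, there are $p$ pairwise $p$-far objects of each kind. So we can choose images of suitable types for the other vertices of $H$, which are $(p/3)$-far from each other and from the holes.

We claim that a connected small set $Z$ of order at most $k$ contains at most one of $r$ and the chosen vertices. This is immediate, except for two chosen vertices on different stretches. These stretches must lie on one hole. A path in $Z$ between the two vertices and an arc through the hole together bound a disk in a region of $G\bg{\delta(Z)}$. This disk contains a part of the boundary of the hole from one stretch to the other, and hence a pin. So $Z$ and $r$ lie in a connected small set of order at most $2k$, contrary to the procedure.

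Delete the chosen vertices to get a piece $G'$, and identify them with $r$ to get a tangle for $G'$. Apply the claim to the components of a small set. Since $G$ is reduced and $\{r\}$ is tight in $G$, it follows that $\{r\}$ is tight in $G'$. In particular $G'$ is connected. It is a map in the same surface, whose holes correspond to the holes of $G$ and the chosen vertices off the stretches. It satisfies the hypotheses of Lemma~\ref{lem:surface} with $p/4$ in place of~$p$.

Draw $H$ in the surface $\Sigma^\circ$ of $G$ using the homeomorphism fixed above. Slide the vertices of each stretch along the boundary, and then across the hole to their images. This is possible since the images are in the same order. It preserves labels modulo $N$, because stretches have identity labels.

For each other vertex of $H$, fix a curve to it from the first pin. Move the vertex to its image by an isotopy, so that this curve gets the same label modulo $N$ in $G$ as it had in $H$. This is possible because (i) fails, so the closed walks of $G$ at any vertex realize every element of $\Gamma$. As $N\subseteq\ker\sgn$, the local orientations agree, and we can match the numbered edges at each vertex.

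The edges and pins of $H$ are now disjoint arcs pairing the pins of $G'$, with the correct labels modulo $N$. Lemma~\ref{lem:surface} gives $H\le G$, which is a contradiction.
\end{proof}

\section{Proving the main theorem}\label{sec:main}

We use the structure theorem of Robertson and Seymour \cite[(3.1)]{RS16}, in the language of Kawarabayashi, Thomas, and Wollan~\cite{KTW}.

\begin{thm}\label{thm:gm}
For every $t$ there is $p$ so that if a tangle of order at least $p$ in a graph $J$ controls no $K_t$ minor, then the following holds for some set $A$ of at most $p$ vertices. The graph $J-A$ can be drawn, with crossings, in a closed surface of Euler genus at most $p$, so that each edge lies inside one of a family of closed disks. The disks meet each other only at vertices on their boundaries, and the vertices not interior to a disk are called \emph{nodes}. Moreover:
\begin{enumerate}
\item at most $p$ disks, called \emph{vortices}, have more than three nodes;
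\item no vortex contains $p+1$ disjoint paths between two complementary intervals of its nodes;
\item no disk contains the big side of a separation in the tangle induced on $J-A$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:layout}
In the setting of Section~\ref{sec:clique}, if the tangle controls no $K_t$ minor in $L$, then $G$ has a layout whose depth is bounded in terms of $t$ and $q$.
\end{lemma}
\begin{proof}
Obtain $J$ from $L$ by contracting the edges between the cliques. So each edge of $G$ is now one vertex, shared by the cliques of its ends. Define a tangle of $J$ as for $L$. A $K_t$ minor controlled by it would give one in $L$, so Theorem~\ref{thm:gm} applies. Declare the pins and the edges in $A$ to be exceptional.

Among any $n$ nodes, the disks other than vortices contain $O(n+p)$ adjacent pairs, by Euler's formula. Each vortex contains $O(pn\log n)$ adjacent pairs, by K\H{o}nig's theorem and repeated halving. So each clique $Q_v$ has boundedly many nodes. Its other vertices outside $A$ are interior to one disk, which contains all of $Q_v-A$. Assign $v$ to this disk, and let $V_\Delta$ be the set of vertices assigned to a disk $\Delta$. Each non-exceptional edge between $V_\Delta$ and $V_{\Delta'}$ is a common node of $\Delta$ and $\Delta'$, and we draw an edge of $M$ through that node.

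If $\Delta$ is not a vortex, the components of $G[V_\Delta]$ are tame cells. They are incident with at most three edges of $M$ in total, so they can be drawn in $\Delta$ without crossings.

If $\Delta$ is a vortex, let $e_1,\ldots,e_n$ be the non-exceptional edges leaving $V_\Delta$, in cyclic order. There are no $p+1$ edge-disjoint paths of non-exceptional edges through $V_\Delta$ from $\{e_1,\ldots,e_j\}$ to $\{e_{j+1},\ldots,e_n\}$. Indeed, using spare vertices we could turn them into disjoint paths in the vortex. So these two sets are separated by a cut with at most $p$ edges, which may include some of the $e_a$.

For $0<j<n$, let $Y_j\subseteq V_\Delta$ be the minimal first side of a minimum such cut. These sets are nested by submodularity. Put $Y_0=\emptyset$ and $Y_n=V_\Delta$. Draw the wild cells $Y_j\setminus Y_{j-1}$ as a path in $\Delta$, attach the edge of $M$ for $e_j$ to the $j$th cell, and mark the face behind the path. (If $n=0$, use one wild cell.) Route the edges of $G$ along this path. Its $j$th edge is used only by edges of the $j$th cut.

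All cells have bounded order, so they are small by the third condition of Theorem~\ref{thm:gm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Call a type system smaller than $\Omega$ if, for some arity $a$, it has the same types of arity greater than $a$, and its types of arity $a$ form a proper downset of those of $\Omega$. There is no infinite descending chain, since each type system has finitely many arities. Choose a counterexample with $|\Gamma|$ minimum, and then with $\Omega$ minimal.

By Higman's lemma and (P1), there is a bad sequence of connected pieces with a fixed number $q$ of pins. By cutting an edge if necessary we may assume that $q\ge1$, and we choose $q\ge1$ minimum. Then the rooted sets of order less than $q$ are good. Let $H$ be the first term, and let $k$ be $q$ plus the sum of its degrees, which is even. Take $t$ from Lemma~\ref{lem:clique}, and apply Lemma~\ref{lem:one} to the other terms with $\theta$ large.

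By Lemma~\ref{lem:layout}, Lemma~\ref{lem:collar}, and Theorem~\ref{thm:maps}, all but finitely many $\T_i$ control a $K_t$ minor.

Suppose that outcome~1 of Lemma~\ref{lem:clique} holds infinitely often, say with the same $K$. Apply Corollary~\ref{cor:boxes}, where the boxes are the maximal small subsets of $V(G_i)$ of order one. In $G_i[X_i']$, contract the boxes, perform the shifting, and cut the at most $p$ excepted edges. Shift at each contracted vertex so that its edge has label $1$, and relabel the pins by $1$. By (P3)--(P5) we obtain a bad sequence over $K$, a contradiction. So we may assume that outcome~2 always holds.

Let the vertices of $H$ have types $\omega_1,\omega_2,\ldots$ and degrees $k_1,k_2,\ldots$. In each $G_i$ we try to choose distinct vertices $v_1,v_2,\ldots$ in turn. We require that $v_j$ has type at least $\omega_j$, lies in no small set of order less than $k_j$, and is not in $R_k(\{r,v_1,\ldots,v_{j-1}\})$.

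Suppose that this fails infinitely often, say at the same $j$, and put $R_i=R_k(\{r,v_1,\ldots,v_{j-1}\})$. For each unchosen $v\notin R_i$ of type at least $\omega_j$, take a small set containing $v$ which has minimum order and, subject to that, is minimal. It has order less than $k_j$, it is tight, and it is snug for the principal tangle at $v$. By Menger's theorem it has center $v$, if it does not contain $r$. By Lemma~\ref{lem:uncross} these sets are nested or disjoint. Apply Corollary~\ref{cor:boxes} with the maximal ones as boxes, and contract the boxes. The new types have smaller arity than $\omega_j$.

The only remaining vertices of type at least $\omega_j$ are among $v_1,\ldots,v_{j-1}$. If $\omega_j$ has finite arity, then there are none, since such vertices are small and so lie in $R_i$. Otherwise, pass to a subsequence on which the same ones remain and their types are non-decreasing. Split each such $v_a$ into vertices of arity one, one for each incident edge, which share a new type depending only on $a$. An embedding of the split pieces gives one of the unsplit pieces. In both cases we obtain a bad sequence over a smaller type system, a contradiction.

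So in some $G_i$ all the $v_j$ can be chosen. A connected small set of order at most $k$ contains at most one of $r,v_1,v_2,\ldots$. Since $\{r\}$ is tight, every small set $Z\ni r$ therefore satisfies
\begin{equation}\label{eq:free}
d(Z)\ge q+\sum_{v_j\in Z}k_j.
\end{equation}
Let $S\subseteq V(L)$ consist of the vertices of the pins, and $k_j$ vertices of each $Q_{v_j}$. For the latter we take spare vertices if $\omega_j$ has arity $\infty$. Otherwise we take the vertices of the edges at $v_j$, none of which is a pin. Thus $|S|=k$.

We check that $S$ is free. Suppose that $(A,B)$ has order less than $k$ and small side $A\supseteq S$. Let $Z$ consist of $Z_A$, the root, and the $v_j$ of finite arity. Then $Z$ is small. Each edge of $\delta(Z)$ has a vertex in $A\cap B$, and each $v_j\notin Z$ has $k_j$ spare vertices in $A\cap B$. So \eqref{eq:free} gives $|A\cap B|\ge k$, a contradiction.

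Now pair up $S$ according to the edges and pins of $H$, respecting the numberings. Outcome~2 of Lemma~\ref{lem:clique} gives disjoint paths with the labels required by $H$. When $v_j$ has finite arity, each path starting in $Q_{v_j}$ must leave by its own edge, since the vertices of the other edges belong to other paths. So $H\le G_i$, and this contradiction completes the proof.
\end{proof}

\end{document}
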